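\documentclass[pra,amsmath,amssymb,nofootinbib,floatfix]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Anisotropic perturbations of arbitrary spin in O($N$)-symmetric vector
models:\\ concavity of the renormalization-group dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study anisotropic perturbations of arbitrary spin $l$ in O($N$)-symmetric
vector models. We prove two correlation inequalities for the lattice $\phi^4$
and fixed-length spin models, valid for every $N\ge2$ and for any dimension,
temperature and lattice size. Provided only that the critical exponents exist,
the first implies that the renormalization-group dimension $Y_l$ of the
spin-$l$ perturbation is a concave function of $l$. The second implies that
$Y_l$ bounds the RG dimension of every local operator whose O($N$)
representation has a Young diagram with $l$ boxes. Together they establish the
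lattice form of the charge convexity conjecture for the O($N$) universality
classes. In three dimensions, the published values of $\eta$ and $Y_2$ then
suffice to show that all anisotropies with $l\ge5$ are irrelevant for
$N=2,3,4,5$.
\end{abstract}

\maketitle

\section{Introduction and Summary}
\label{intro}

The O($N$) vector universality classes describe the critical behavior of
superfluids, density-wave systems, and planar and isotropic
magnets~\cite{PV-r}. In many realizations the symmetry is only approximate,
being broken by crystal fields or by the coupling between different order
parameters. One must then decide which of the infinitely many symmetry-breaking
interactions are relevant in the renormalization-group (RG) sense.

These interactions are organized by the irreducible representations of O($N$).
The simplest operator of spin $l$ is the traceless part $Q_l(\phi)$ of the
tensor $\phi^{a_1}\cdots\phi^{a_l}$. We denote its scaling dimension by
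$\Delta_l$ and the RG dimension of its coupling by $Y_l=d-\Delta_l$. In
particular, $Y_0=d$ and $Y_1=(d+2-\eta)/2$.

Hasenbusch and Vicari~\cite{HV-11} determined $Y_2$, $Y_3$ and $Y_4$ for $d=3$
and $N=2,3,4$ by Monte Carlo (MC) simulations. They singled out these three
exponents by arguments valid near four dimensions, which were assumed to extend
to $d=3$: spins $l\ge5$ should be irrelevant, and $Q_l$ should dominate the
other operators of spin $l$. Their estimate $Y_4=0.013(4)$ for $N=3$ has since
been sharpened to $0.0142(6)$~\cite{H-23}, and its sign has been confirmed by
the conformal bootstrap~\cite{CB-21}. Simulations have also reached higher
spins~\cite{BCO-18,BCOR-19}, up to $l=10$ for $N\le8$~\cite{Singh-22} and up to
$l=64$ for $N=2$~\cite{H-25}.

Such computations deal with finitely many values of $l$ and $N$. A general
constraint was proposed by Aharony and Palti~\cite{AP-21}, whose charge
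convexity conjecture reads
\begin{equation}
\Delta_{l+m}\ge\Delta_l+\Delta_m
\label{ccc}
\end{equation}
for the lowest dimensions in the spin sectors of the O($N$) models. It is
supported by the $\epsilon$ and $1/N$ expansions and by the numerical data. It
does not follow from general principles, since the conjecture has a
counterexample among other conformal field theories~\cite{SW-23}. An asymptotic
version has been derived by effective field theory for theories with a moduli
space~\cite{PS-26}. For $N\le4$, bounds such as $\Delta_l\ge l\Delta_1$ can be
extracted from the Lebowitz-type inequalities of
Refs.~\cite{Dunlop-76,KPV-76}, and inequalities of that kind were used to bound
dimensions of composite operators in Ref.~\cite{DTW-19}. We know of no
nonperturbative derivation of Eq.~(\ref{ccc}) for general $N$. Nor do we know
of one, for any finite $N$ in $d=3$, of the stronger statement that $\Delta_l$
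is convex.

In this paper we prove two inequalities for lattice correlation functions,
Theorems~\ref{th1} and \ref{th2} below. They hold for all $N\ge2$ and involve
no scaling hypothesis. If the correlation functions have power-law behavior at
the critical point, as is needed to define the exponents, they give the
following results.

(i) The RG dimensions are concave in the spin:
\begin{equation}
Y_{l-1}+Y_{l+1}\le 2Y_l,\qquad l\ge1 .
\label{concave}
\end{equation}

(ii) Let ${\cal O}$ be any polynomial in the fields at finitely many sites, so
that powers of $\phi^2$ and lattice derivatives are allowed. We say that
${\cal O}$ has \emph{rank} $l$ if it belongs to an irreducible O($N$) multiplet
whose Young diagram has $l$ boxes. Operators of spin $l$ are the case of a
single row. Then
\begin{equation}
Y[{\cal O}]\le Y_l\qquad\mbox{for every ${\cal O}$ of rank $l$.}
\label{dominance}
\end{equation}

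Thus $\Delta_l$ is the lowest dimension in its sector, and it satisfies
Eq.~(\ref{ccc}). Moreover, any two consecutive exponents control all
anisotropies of higher rank:
\begin{equation}
Y[{\cal O}]\le Y_l\le Y_k-(l-k)(Y_{k-1}-Y_k),\qquad l\ge k\ge1 .
\label{extrap}
\end{equation}
Table~\ref{tab} evaluates these bounds in three dimensions. The case $k=2$
already excludes relevant anisotropies of any rank $l\ge5$ for $N\le5$. This
extends the analysis of Ref.~\cite{HV-11} from three operators to all ranks,
with no extrapolation from four dimensions. Our results are inequalities: they
do not reduce the errors on $Y_2$, $Y_3$ and $Y_4$, and the sign of $Y_4$ still
rests on the numerical work quoted above.

\begin{table}[tbp]
\caption{Upper bounds in three dimensions from Eq.~(\ref{extrap}). The input
values are taken from Tables I and II of Ref.~\cite{HV-11}, except $Y_4$ for
$N=3$, which is from Ref.~\cite{H-23}. The errors of the bounds are those of
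the input, added linearly. The bound with $k=2$ uses only $\eta$ and $Y_2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{clllllll}
 &\multicolumn{4}{c}{input}&\multicolumn{3}{c}{upper bound on}\\
$N$&$\eta$&$Y_2$&$Y_3$&$Y_4$&$Y_5$ ($k=2$)&$Y_5$ ($k=4$)&$Y_6$ ($k=4$)\\
\colrule
2&0.0381(2)&1.7639(11)&0.8915(20)&$-0.108(6)$&
$-0.387(5)$&$-1.108(14)$&$-2.107(22)$\\
3&0.0378(3)&1.7906(3)&0.9616(10)&$\phantom{-}0.0142(6)$&
$-0.281(2)$&$-0.933(2)$&$-1.881(4)$\\
4&0.0360(3)&1.8145(5)&1.0232(10)&$\phantom{-}0.125(5)$&
$-0.188(3)$&$-0.773(11)$&$-1.671(17)$\\
5&0.034(1)&1.832(8)&1.07(2)&$\phantom{-}0.23(2)$&
$-0.121(34)$&$-0.61(6)$&$-1.45(10)$
\end{tabular}
\end{ruledtabular}
\end{table}

The main external ingredient is the Lee-Yang theorem for vector spins. It is
classical for $N=2,3$~\cite{DN-75,Dunlop-79,LS-81}, and it was recently proved
for all $N$ by Liu~\cite{Liu-26} and by Sun~\cite{Sun-26}. The idea of turning
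the location of the zeros into moment inequalities goes back to
Newman~\cite{Newman-75}, and it was combined with Newton's inequalities in
Ref.~\cite{HNT-23}. Those arguments concern the moments of a single real
variable. Here we use two independent complex null fields, which makes each
Taylor coefficient of the partition function a correlator of definite spin.

In Sec.~\ref{sec2} we define the models and the correlators. In Sec.~\ref{sec3}
we prove the two inequalities and derive Eqs.~(\ref{ccc})--(\ref{extrap}).
Sec.~\ref{sec4} discusses physical applications. Two standard facts about the
$\phi^4$ weight are derived in Apps.~\ref{appA} and \ref{appB}.

\section{The lattice models and the anisotropy correlators}
\label{sec2}

\subsection{Lattice O($N$) models and their Lee-Yang property}

We consider $N$-component real fields, $N\ge2$, on a periodic hypercubic
lattice of $L^d$ sites, $L\ge3$. The Boltzmann weight is $e^{-{\cal H}}$ with
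\begin{equation}
{\cal H}=-\beta\sum_{\langle xy\rangle}\phi_x\cdot\phi_y
+\sum_x\left[\phi_x^2+\lambda(\phi_x^2-1)^2\right],
\qquad \beta>0,\quad 0<\lambda\le\infty .
\label{ham}
\end{equation}
This family contains the improved models simulated in Ref.~\cite{HV-11}. We
write $d\mu(\phi)$ for the normalized single-site measure, which for
$\lambda=\infty$ is the uniform measure on the unit sphere.

We need the Lee-Yang theorem in the following form. Take any finite set of
sites with interaction $-\sum_{\{x,y\}}J_{xy}\,\phi_x\cdot\phi_y$,
$J_{xy}\ge0$, and single-site measure $\mu$. For complex fields
$h_x=(h_x^1,h_x^\perp)\in\mathbb{C}\times\mathbb{C}^{N-1}$,
\begin{equation}
\Bigl\langle \exp\sum_x h_x\cdot\phi_x\Bigr\rangle\ne0
\qquad\mbox{if}\quad {\rm Re}\,h_x^1>|{\rm Im}\,h_x^\perp|
\quad\mbox{for all }x .
\label{LY}
\end{equation}
For unit spins this is Theorem 1.1 of Ref.~\cite{Liu-26}. Theorem 1 of
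Ref.~\cite{Sun-26} gives it for any rotation-invariant $\mu$ such that
$\int d\mu\,e^{c\phi^2}<\infty$ for all $c$, and
\begin{equation}
\int d\mu(\phi)\,e^{t\phi^1-c\phi^2}\ne0
\qquad\mbox{for all } c\ge0 \mbox{ and } {\rm Re}\,t\ne0 .
\label{single}
\end{equation}
The $\phi^4$ measure satisfies Eq.~(\ref{single}), see App.~\ref{appA}.

\subsection{Anisotropy correlators}

Let $n_l$ be the dimension of the space of symmetric traceless tensors with $l$
indices. The tensor $Q_l(\phi)$ is the orthogonal projection of
$\phi^{\otimes l}$ on this space, and $Q_0=1$. A dot denotes the contraction of
all indices. We study the two-point function and the finite-size estimator of
Ref.~\cite{HV-11},
\begin{equation}
G_l(x)=\langle Q_l(\phi_0)\cdot Q_l(\phi_x)\rangle,\qquad
D_l=\frac{\sum_x\langle Q_l(\phi_x)\cdot Q_l(M)\rangle}
{\langle M^2\rangle^{l/2}},\qquad M=\sum_x\phi_x .
\label{GD}
\end{equation}
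Note that $G_0=1$ and $D_0=L^d$.

Both can be computed from a single component of $Q_l$. Every complex harmonic
polynomial, homogeneous of degree $l$, has the form $H(\phi)=T\cdot Q_l(\phi)$
with $T$ symmetric and traceless. Let $X$ and $X'$ be real linear combinations
of the $\phi_x$. The spin-$l$ representation of O($N$) is irreducible over
$\mathbb{C}$, so Schur's lemma gives
\begin{equation}
\langle H(X)\,\overline{H(X')}\rangle
=\frac{T\cdot\bar T}{n_l}\,\langle Q_l(X)\cdot Q_l(X')\rangle .
\label{schur}
\end{equation}
An important example is
\begin{equation}
H(\phi)=z(\phi)^l,\qquad z(\phi)=(\phi^1+i\phi^2)/\sqrt2 ,
\label{zdef}
\end{equation}
for which $T\cdot\bar T=1$.

At the critical point the exponents are defined by
\begin{equation}
G_l(x)=|x|^{-2(d-Y_l)+o(1)},\qquad |x|\to\infty ,
\label{scaling}
\end{equation}
where the limit $L\to\infty$ is taken first, along a subsequence if necessary.
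Equation~(\ref{scaling}) is the only hypothesis used to pass from our theorems
to Eqs.~(\ref{ccc})--(\ref{extrap}). For a general local operator
${\cal O}_0$, with translates ${\cal O}_x$, we set
\begin{equation}
Y[{\cal O}]=d+\limsup_{|x|\to\infty}
\frac{\ln|\langle{\cal O}_0\bar{\cal O}_x\rangle|}{2\ln|x|}.
\label{YO}
\end{equation}
Finite-size scaling provides the alternative definition $D_l=L^{Y_l+o(1)}$. The
concavity of $Y_l$ will follow for each definition separately.

\section{Inequalities for the anisotropy correlators}
\label{sec3}

\subsection{Dependence on the spin}

\begin{theorem}
\label{th1}
For all $N\ge2$, $d$, $L$, $\beta$, $\lambda$ and $x$, each of the sequences
\begin{equation}
c_l=\frac{G_l(x)}{l!\,n_l}\qquad\mbox{and}\qquad
c_l=\frac{D_l}{L^d\,l!\,n_l}
\label{cl}
\end{equation}
is nonnegative and satisfies
\begin{equation}
c_{l-1}\,c_{l+1}\le c_l^2,\qquad c_l\le c_1^l,\qquad l\ge1 .
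\label{logc}
\end{equation}
\end{theorem}

\emph{Proof.} Choose numbers $a_y,b_y>0$, and put $X=\sum_ya_y\phi_y$ and
$X'=\sum_yb_y\phi_y$. Invariance under rotations of the $(1,2)$ plane implies
that $\langle z(X)^l\,\overline{z(X')}{}^{\,m}\rangle=0$ for $l\ne m$. Hence,
for complex $u$ and $v$,
\begin{equation}
\bigl\langle e^{\,u z(X)+v\overline{z(X')}}\bigr\rangle=F(uv),\qquad
F(s)=\sum_{l\ge0}c_l\,\frac{s^l}{l!},\qquad
c_l=\frac{\langle Q_l(X)\cdot Q_l(X')\rangle}{l!\,n_l},
\label{Fdef}
\end{equation}
where we used Eqs.~(\ref{schur}) and (\ref{zdef}). The exponent on the left is
$\sum_yh_y\cdot\phi_y$ with
\begin{equation}
h_y=\frac1{\sqrt2}\bigl(ua_y+vb_y,\;i(ua_y-vb_y),\;0,\ldots,0\bigr).
\end{equation}
If ${\rm Re}\,u>0$ and ${\rm Re}\,v>0$, then
\begin{equation}
\sqrt2\,{\rm Re}\,h_y^1=a_y{\rm Re}\,u+b_y{\rm Re}\,v
>|a_y{\rm Re}\,u-b_y{\rm Re}\,v|=\sqrt2\,|{\rm Im}\,h_y^\perp| ,
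\end{equation}
and Eq.~(\ref{LY}) gives $F(uv)\ne0$. Every $s\notin(-\infty,0]$ is the square
of a number with positive real part, and $F(0)=1$. All zeros of $F$ are
therefore real and negative.

Taking $u=v=\sqrt s$ in Eq.~(\ref{Fdef}) shows that
$|F(s)|\le\langle\exp(C|s|^{1/2}\sum_y|\phi_y|)\rangle$ for some constant $C$.
For $\lambda=\infty$ the fields are bounded. For finite $\lambda$ we have
$C|s|^{1/2}|\phi|\le\frac12\lambda|\phi|^4+C'|s|^{2/3}$. In both cases $F$ is
an entire function of order at most $2/3$. Since the order is less than one,
Hadamard's theorem gives
\begin{equation}
F(s)=\prod_k(1+\alpha_ks),\qquad \alpha_k>0,\qquad\sum_k\alpha_k<\infty .
\label{hadamard}
\end{equation}
Thus $c_l=l!\,e_l\ge0$, where $e_l$ is the $l$th elementary symmetric function
of the $\alpha_k$. For finitely many positive numbers Newton's
inequalities~\cite{HLP} imply $(l+1)\,e_{l-1}e_{l+1}\le l\,e_l^2$, and the
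expansion of $e_1^l$ shows that $l!\,e_l\le e_1^l$. Both relations pass to the
limit of infinitely many $\alpha_k$. They are equivalent to Eq.~(\ref{logc}).

The $c_l$ are polynomials in $a_y$ and $b_y$, so the inequalities extend by
continuity to $a_y,b_y\ge0$. The choice $X=\phi_0$, $X'=\phi_x$ gives the first
sequence in Eq.~(\ref{cl}). The choice $X=\phi_0$,
$X'=M/\langle M^2\rangle^{1/2}$ gives the second, by translation invariance.
\hfill$\Box$

The constants in Eq.~(\ref{logc}) cannot be improved, because Wick's theorem
gives $c_l=c_1^l$ in the Gaussian limit $\lambda\to0$ at small $\beta$. The
proof for the two-point functions makes no use of the lattice geometry. It also
covers long-range ferromagnetic couplings and spins on a free surface.

\subsection{General local operators}

\begin{theorem}
\label{th2}
Let ${\cal O}$ be a local polynomial operator of rank $l$, and let
$0<\theta<1$. There is a constant $C$, independent of $x$ and $L$, such that
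\begin{equation}
|\langle{\cal O}_0\bar{\cal O}_x\rangle|\le C\,G_l(x)^\theta .
\label{th2eq}
\end{equation}
\end{theorem}

The proof uses a high-temperature expansion with nonnegative terms, and local
changes of its graphs of the kind familiar from random-current
arguments~\cite{Aizenman-82}. These allow us to move all the fields of
${\cal O}$ to one site and to cancel them in pairs, until a harmonic polynomial
is left.

\subsubsection{An expansion with nonnegative terms}

Fix an integer $p$ with $0\le2p\le N$. We use the variables
\begin{equation}
z_j=(\phi^{2j-1}+i\phi^{2j})/\sqrt2,\quad \bar z_j\quad(1\le j\le p),
\qquad \phi^a\quad(2p<a\le N).
\end{equation}
A \emph{monomial} is a product of these variables at arbitrary sites, with
coefficient one. The interaction of neighboring sites $u$ and $v$,
\begin{equation}
\phi_u\cdot\phi_v=\sum_j(z_{j,u}\bar z_{j,v}+\bar z_{j,u}z_{j,v})
+\sum_a\phi^a_u\phi^a_v ,
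\end{equation}
is a sum of $N$ terms, which we call \emph{bond monomials}. We call
$|z_{j,u}|^2$ and $(\phi_u^a)^2$ \emph{site monomials}. If $t$ is a bond
monomial, then so is $\bar t$, and $t\bar t$ is a product of two site
monomials.

The integral of a monomial at a single site vanishes unless it is a product of
site monomials. In that case, comparison with the standard Gaussian measure,
which has the same angular distribution, gives
\begin{equation}
\int d\mu\prod_j|z_j|^{2r_j}\prod_a(\phi^a)^{2r_a}
=\frac{\int d\mu\,|\phi|^{2n}}{N(N+2)\cdots(N+2n-2)}
\prod_jr_j!\prod_a(2r_a-1)!!\,,
\label{siteint}
\end{equation}
where $n=\sum_jr_j+\sum_ar_a$. Let $\rho=\int d\mu\,|\phi|^2>0$. Since
$\int d\mu\,|\phi|^{2n+2}\ge\rho\int d\mu\,|\phi|^{2n}$, inserting one more
site monomial multiplies the integral (\ref{siteint}) by at least
\begin{equation}
\rho/(N+2n).
\label{ratio}
\end{equation}

We now expand $e^{\beta t}$ for every bond monomial $t$. For any monomial $A$
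we obtain
\begin{equation}
\langle A\rangle=\sum_kW_A(k),\qquad
W_A(k)=\frac1Z\int\prod_yd\mu(\phi_y)\;A\prod_t\frac{(\beta t)^{k_t}}{k_t!}
\;\ge0 ,
\label{expansion}
\end{equation}
where $k=\{k_t\}$ runs over all families of nonnegative integers and $Z$ is the
partition function. Sum and integral may be exchanged because $\mu$ decays
faster than any Gaussian. Shifting $k_t$ gives, for every integer $q\ge0$,
\begin{equation}
\sum_kk_t(k_t-1)\cdots(k_t-q+1)\,W_A(k)=\beta^q\langle At^q\rangle .
\label{factorial}
\end{equation}
By H\"older's inequality and App.~\ref{appB}, the right-hand side is bounded by
a constant that is independent of $L$ and of the positions of the factors of
$A$.

\subsubsection{Comparison of monomials}

We write $A\preceq B$ if, for each $\theta\in(0,1)$, one has
$\langle A\rangle\le C\langle B\rangle^\theta$ with $C$ depending only on
$\theta,N,d,\beta,\lambda$ and on the degrees of the monomials. Any fixed
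number of such relations can be chained, since $\theta$ is arbitrary.

\begin{lemma}
\label{lem}
If $A$ is a monomial and $t$ is a bond or site monomial, then $At\preceq A$ and
$A\preceq At$.
\end{lemma}

\emph{Proof.} Let $K=1+\sum_{t'}k_{t'}$, where the sum is over the bond
monomials that share a site with $t$. There are at most $4dN$ of them. By
Eq.~(\ref{factorial}), each moment $\sum_kK^qW_A$ is uniformly bounded.
H\"older's inequality then gives
\begin{align}
\sum_kKW_A&\le\Bigl(\sum_kW_A\Bigr)^\theta
\Bigl(\sum_kK^{1/(1-\theta)}W_A\Bigr)^{1-\theta}
\le C\langle A\rangle^\theta ,
\label{hol1}\\
\langle A\rangle&\le\Bigl(\sum_kK^{-3}W_A\Bigr)^\theta
\Bigl(\sum_kK^{3\theta/(1-\theta)}W_A\Bigr)^{1-\theta}
\le C\Bigl(\sum_kK^{-3}W_A\Bigr)^\theta .
\label{hol2}
\end{align}

Let $t$ be a bond monomial. Equation~(\ref{factorial}) with $q=1$ gives
$\beta\langle At\rangle\le\sum_kKW_A$, so $At\preceq A$ by Eq.~(\ref{hol1}).
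For the converse, let $k'$ be obtained from $k$ by increasing $k_{\bar t}$ by
one. The integrand of $W_{At}(k')$ is that of $W_A(k)$ multiplied by
$\beta\,t\bar t/(k_{\bar t}+1)$. At each of the two sites of $t$, the integrand
of $W_A(k)$ has degree at most $\deg A+K$. Applying the bound (\ref{ratio}) at
both sites, we find
\begin{equation}
W_{At}(k')\ge\frac{\beta}{K}\,\frac{\rho^2}{(N+\deg A+K)^2}\,W_A(k)
\ge c\,K^{-3}\,W_A(k)
\end{equation}
with $c>0$ and $K=K(k)$. The map $k\mapsto k'$ is injective and all weights are
nonnegative. Hence $\langle At\rangle\ge c\sum_kK^{-3}W_A$, and
Eq.~(\ref{hol2}) gives $A\preceq At$.

Now let $t$ be a site monomial. The bound (\ref{ratio}) gives
$W_{At}(k)\ge cK^{-1}W_A(k)\ge cK^{-3}W_A(k)$, so again $A\preceq At$. For the
converse, let $t'$ be the same monomial at a neighboring site. Then
$tt'=b\bar b$ for a bond monomial $b$, and the relations already proved give
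$At\preceq Att'=Ab\bar b\preceq Ab\preceq A$.
\hfill$\Box$

\subsubsection{Proof of Theorem \ref{th2}}

Each monomial has \emph{quantum numbers} $(q_j,\sigma_a)$ under the subgroup
${\rm SO}(2)^p\times\mathbb{Z}_2^{N-2p}$ of O($N$). Here $q_j$ is the number of
factors $z_j$ minus the number of factors $\bar z_j$, and
$\sigma_a\in\{0,1\}$ is the parity of the number of factors $\phi^a$.

We first show that, for a suitable $p$, a multiplet of rank $l$ has a member
with definite quantum numbers satisfying
\begin{equation}
q_j\ge0,\qquad \sum_jq_j+\sum_a\sigma_a=l .
\label{qn}
\end{equation}
The irreducible representations of O($N$) are the spaces of traceless tensors
with the symmetry of a Young diagram whose column lengths
$\ell_1\ge\ell_2\ge\cdots$ obey $\ell_1+\ell_2\le N$~\cite{Weyl}. Take
$p=\ell_2$, and define the linear forms $f_j=z_j$ for $j\le p$ and
$f_j=\phi^{p+j}$ for $p<j\le\ell_1$. The tensor
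$\bigotimes_i(f_1\wedge\cdots\wedge f_{\ell_i})$ is nonzero and has the
symmetry of the diagram. Its traces within a column vanish by antisymmetry. Its
traces between two columns vanish because $f_i\cdot f_j=0$ whenever $j\le p$,
and indices larger than $p$ occur only in the first column. For this tensor,
$q_j$ is the length of row $j$, and each remaining row, which has one box,
contributes one $\sigma_a=1$. This proves Eq.~(\ref{qn}).

By Schur's lemma, $\langle{\cal O}_0\bar{\cal O}_x\rangle$ is the same for all
normalized members of an irreducible multiplet. We may thus assume that
${\cal O}$ has the quantum numbers (\ref{qn}). It is then a finite linear
combination of monomials with these quantum numbers, and it suffices to bound
$\langle A_0\bar B_x\rangle$ for two such monomials $A$ and $B$.

Lemma~\ref{lem} allows us to move a factor to a neighboring site. For any
monomial $R$,
\begin{equation}
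R\,z_{j,u}\;\preceq\;R\,z_{j,u}\,(\bar z_{j,u}z_{j,v})
=R\,z_{j,v}\,|z_{j,u}|^2\;\preceq\;R\,z_{j,v},
\end{equation}
and likewise for $\bar z_j$ and $\phi^a$. We move all factors of $A_0$ to the
origin and all factors of $\bar B_x$ to $x$. We then use the lemma to remove
all site monomials from each of the two groups. The number of steps and the
degrees involved depend only on ${\cal O}$, and the quantum numbers of each
group do not change. Therefore
\begin{equation}
\langle A_0\bar B_x\rangle\le
C\,\langle H(\phi_0)\overline{H(\phi_x)}\rangle^\theta,\qquad
H=\prod_jz_j^{q_j}\prod_a(\phi^a)^{\sigma_a},
\end{equation}
with $C$ independent of $x$ and $L$. The polynomial $H$ is holomorphic in each
$z_j$ and at most linear in each $\phi^a$, so it is harmonic. Its degree is $l$
by Eq.~(\ref{qn}). Equation~(\ref{schur}) shows that its two-point function is
a constant multiple of $G_l(x)$, which proves Eq.~(\ref{th2eq}).
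\hfill$\Box$

\subsection{Results for the RG dimensions}

\subsubsection{Arbitrary $N$}

Both theorems hold uniformly in $L$, so they hold in the infinite-volume limit.
Insert Eq.~(\ref{scaling}) into $c_{l-1}c_{l+1}\le c_l^2$, take logarithms,
divide by $2\ln|x|$, and let $|x|\to\infty$. The factors $l!\,n_l$ drop out and
we obtain Eq.~(\ref{concave}). The same argument applies to
$D_l=L^{Y_l+o(1)}$. Theorem~\ref{th2} and Eq.~(\ref{YO}) give
$Y[{\cal O}]\le d-\theta\Delta_l$ for every $\theta<1$, which is
Eq.~(\ref{dominance}).

Equation~(\ref{concave}) says that the steps
$Y_{l-1}-Y_l=\Delta_l-\Delta_{l-1}$ do not decrease with $l$. Summing them from
$k+1$ to $l$ gives Eq.~(\ref{extrap}). Since $\Delta_0=0$, we also have
\begin{equation}
\Delta_{l+m}-\Delta_l=\sum_{j=1}^m(\Delta_{l+j}-\Delta_{l+j-1})
\ge\sum_{j=1}^m(\Delta_j-\Delta_{j-1})=\Delta_m ,
\end{equation}
which is Eq.~(\ref{ccc}).

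In three dimensions the first step is $\Delta_1=(1+\eta)/2$, so that
\begin{equation}
Y_l-Y_{l+1}\ge\frac{1+\eta}{2},\qquad Y_l\le3-\frac l2\,(1+\eta).
\label{allN}
\end{equation}
At a continuous transition the infrared bound~\cite{FSS-76} gives $\eta\ge0$.
For every $N$, the $Y_l$ are then strictly decreasing, all anisotropies of rank
$l\ge7$ are irrelevant, and those of rank six have $Y\le-3\eta$. The bounds
(\ref{allN}) are saturated by the large-$N$ values $\eta=0$, $Y_l=3-l/2$. In
that limit $Y_5=1/2$, so the irrelevance of rank five necessarily requires some
input that depends on $N$.

\subsubsection{The models with $N\le5$}

By Eq.~(\ref{extrap}) with $k=2$, all anisotropies of rank $l\ge5$ are
irrelevant in three dimensions if $4Y_2<3Y_1$, that is, if
\begin{equation}
Y_2<\frac38\,(5-\eta).
\label{criterion}
\end{equation}
The right-hand side is approximately $1.86$ for $N=2,3,4,5$, and the estimates
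of $Y_2$ in Table~\ref{tab} lie below it. Using $Y_3$ and $Y_4$ as input gives
the stronger bounds in the last two columns.

For $N=3$ one can dispense with MC data. The bootstrap intervals of
Ref.~\cite{CB-21}, which rest on the spectral assumptions stated there, are
$\Delta_1=0.518936(67)$ and $\Delta_2=1.20954(32)$. Their least favorable
endpoints give
\begin{equation}
Y_l\le1.7908-0.6902\,(l-2),\qquad l\ge2,
\end{equation}
and in particular $Y_5<-0.279$. The same work finds $\Delta_4<2.99056$. With
this input, $Y_l$ is positive in the Heisenberg universality class if and only
if $l\le4$.

As a check, the $N=3$ data of Table~\ref{tab} give
$2Y_l-Y_{l-1}-Y_{l+1}\approx0.172$, $0.139$ and $0.118$ for $l=1,2,3$. Near
four dimensions the same combination equals $2\epsilon/(N+8)+O(\epsilon^2)$,
with $\epsilon=4-d$~\cite{AP-21}. Both agree with Eq.~(\ref{concave}).

\section{Conclusions and some applications}
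\label{sec4}

We have proved that the suitably normalized spin-$l$ correlators of lattice
O($N$) models are log-concave in $l$, and that they control the correlators of
all local operators of rank $l$. Given the existence of the exponents, $Y_l$ is
concave and is the largest RG dimension at rank $l$. The inequalities do not
show that the concavity is strict, and they do not count the relevant operators
of rank $l\le4$. We close with some consequences for three-dimensional systems.

\subsection{Higher harmonics of density waves}

The $l$th harmonic of a density wave is described by $Q_l$ with $N=2$. Its
amplitude vanishes with the exponent $\beta_l=\nu(3-Y_l)$, and the singular
part of its susceptibility has the exponent
$\gamma_l=\nu(2Y_l-3)$~\cite{HV-11}. Equations~(\ref{concave}) and (\ref{allN})
become
\begin{equation}
\beta_{l+1}-\beta_l\ge\beta_l-\beta_{l-1},\qquad
\gamma_l\le\nu\,[3-l(1+\eta)] .
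\end{equation}
The first relation involves only measurable exponents. The second shows that
$\eta>0$ suffices to exclude a divergent susceptibility for the third and all
higher harmonics.

\subsection{Crystal fields}

A single-ion potential with cubic symmetry decomposes into terms of spin
$0,4,6,8,\ldots$ For $N=3$, all terms beyond spin four have RG dimension at
most $-1.881(4)$. The same bound holds for the components of rank six or more
of any local multispin interaction. It also applies to icosahedral single-ion
anisotropy, which starts at spin six. For $N=2$, a $q$-fold anisotropy breaks
the rotation symmetry through spins that are multiples of $q$.
Equation~(\ref{criterion}) therefore implies its irrelevance for all $q\ge5$.

\subsection{Competing order parameters}

A potential with O($n_1$)$\oplus$O($n_2$) symmetry contains only even spins of
the group O($n_1+n_2$). If $\eta>0$, Eq.~(\ref{allN}) shows that all its terms
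of spin $l\ge6$ are irrelevant at the O($n_1+n_2$) fixed point. Spins two and
four, which are the ones considered in Refs.~\cite{CPV-03,HV-11}, are thus the
only anisotropic terms of the potential that can prevent the enlargement of the
symmetry at a multicritical point, whatever the values of $n_1$ and $n_2$.

\appendix

\section{The single-site Lee-Yang condition}
\label{appA}

To verify Eq.~(\ref{single}) it is enough to show that
\begin{equation}
\int d^N\phi\;e^{t\phi^1-b\phi^2-\lambda(\phi^2)^2}\ne0
\qquad\mbox{for }{\rm Re}\,t\ne0,\quad b\in\mathbb{R},\quad 0<\lambda<\infty .
\label{A1}
\end{equation}
We follow the mean-field approximation method of Refs.~\cite{SG-73,DN-75}. Let
$d\omega$ be the normalized measure on the unit sphere. Then
\begin{equation}
f(y)=\int d\omega(s)\,e^{y\cdot s}=\prod_k(1+y^2/j_k^2),
\end{equation}
where $j_k$ are the positive zeros of the Bessel function $J_{N/2-1}$. For $n$
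unit spins with sum $S$, and for $J>0$, a Gaussian integration gives
\begin{equation}
\int d^Ny\;e^{ty^1}e^{-y^2/(2J)}f(y)^n
=(2\pi J)^{N/2}e^{Jt^2/2}\int\prod_{i=1}^nd\omega(s_i)\;e^{JS^2/2+JtS^1}.
\end{equation}
This function is even in $t$, and it does not vanish for ${\rm Re}\,t\ne0$ by
Eq.~(\ref{LY}) for unit spins. Set
\begin{equation}
y=\kappa n^{-1/4}\phi,\qquad \kappa^4\sum_kj_k^{-4}=2\lambda,\qquad
\frac1{2J}=n\sum_kj_k^{-2}+\frac{b\sqrt n}{\kappa^2},
\end{equation}
so that $J>0$ for large $n$. With $\psi(w)=w-\ln(1+w)$ we have
\begin{equation}
e^{-y^2/(2J)}f(y)^n=\exp\Bigl[-b\phi^2
-n\sum_k\psi\Bigl(\frac{\kappa^2\phi^2}{j_k^2\sqrt n}\Bigr)\Bigr].
\label{A2}
\end{equation}
The ratio $\psi(w)/w^2=\int_0^1r\,dr/(1+rw)$ increases to $1/2$ as $w$
decreases to zero. The weights (\ref{A2}) therefore decrease with $n$ and
converge to $e^{-b\phi^2-\lambda(\phi^2)^2}$. For large $n$ they have Gaussian
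tails, because $f(y)\le e^{|y|}$. By dominated convergence their Laplace
transforms in $\phi^1$ converge locally uniformly in $t$. The limit is positive
for real $t$, and Hurwitz's theorem gives Eq.~(\ref{A1}).

\section{Uniform bounds on the moments}
\label{appB}

We show that $m_k=\langle|\phi_x|^{2k}\rangle$ is bounded uniformly in $L$.
This is trivial for $\lambda=\infty$. For finite $\lambda$, integration by
parts gives
\begin{equation}
(N+2k)\,m_k
=\Bigl\langle|\phi_x|^{2k}\,\phi_x\cdot
\frac{\partial{\cal H}}{\partial\phi_x}\Bigr\rangle
=4\lambda m_{k+2}+(2-4\lambda)m_{k+1}
-\beta\sum_{y}\langle|\phi_x|^{2k}\phi_x\cdot\phi_y\rangle ,
\end{equation}
where $y$ runs over the $2d$ neighbors of $x$. By H\"older's inequality and
translation invariance, each term of the last sum is at most $m_{k+1}$. Hence
\begin{equation}
4\lambda\,m_{k+2}\le(4\lambda+2d\beta)\,m_{k+1}+(N+2k)\,m_k .
\end{equation}
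Since $m_j\le m_{k+2}^{\,j/(k+2)}$ for $j\le k+2$, this bounds $m_{k+2}$, and
with it all lower moments, in terms of $k,N,d,\beta$ and $\lambda$ only.

\begin{thebibliography}{99}

\bibitem{PV-r} A. Pelissetto and E. Vicari, Phys. Rep. 368, 549 (2002).

\bibitem{HV-11} M. Hasenbusch and E. Vicari, Phys. Rev. B 84, 125136 (2011),
arXiv:1108.0491.

\bibitem{H-23} M. Hasenbusch, Phys. Rev. B 107, 024409 (2023),
arXiv:2211.16170.

\bibitem{CB-21} S.M. Chester, W. Landry, J. Liu, D. Poland, D. Simmons-Duffin,
N. Su, and A. Vichi, Phys. Rev. D 104, 105013 (2021), arXiv:2011.14647.

\bibitem{BCO-18} D. Banerjee, S. Chandrasekharan, and D. Orlando,
Phys. Rev. Lett. 120, 061603 (2018), arXiv:1707.00711.

\bibitem{BCOR-19} D. Banerjee, S. Chandrasekharan, D. Orlando, and S. Reffert,
Phys. Rev. Lett. 123, 051603 (2019), arXiv:1902.09542.

\bibitem{Singh-22} H. Singh, {\em Large-charge conformal dimensions at the
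O($N$) Wilson-Fisher fixed point}, arXiv:2203.00059.

\bibitem{H-25} M. Hasenbusch, {\em Precision estimates of large charge RG
exponents $Y_q$ in the 3D XY universality class}, arXiv:2511.18321.

\bibitem{AP-21} O. Aharony and E. Palti, Phys. Rev. D 104, 126005 (2021),
arXiv:2108.04594.

\bibitem{SW-23} A. Sharon and M. Watanabe, {\em A counterexample to the CFT
convexity conjecture}, JHEP 05 (2023) 202.

\bibitem{PS-26} F.K. Popov and A. Sharon, {\em Towers of operators in CFTs and
convexity bounds at large charge}, arXiv:2607.28726.

\bibitem{Dunlop-76} F. Dunlop, Commun. Math. Phys. 49, 247 (1976).

\bibitem{KPV-76} H. Kunz, C.-E. Pfister, and P.-A. Vuillermot,
J. Phys. A 9, 1673 (1976).

\bibitem{DTW-19} G. De Polsi, M. Tissier, and N. Wschebor,
J. Stat. Phys. 177, 1089 (2019), arXiv:1907.09981.

\bibitem{DN-75} F. Dunlop and C.M. Newman, Commun. Math. Phys. 44, 223 (1975).

\bibitem{Dunlop-79} F. Dunlop, Commun. Math. Phys. 69, 81 (1979).

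\bibitem{LS-81} E.H. Lieb and A.D. Sokal, Commun. Math. Phys. 80, 153 (1981).

\bibitem{Liu-26} D.-Z. Liu, {\em Lee-Yang circle theorem for the O($D$) model},
arXiv:2612.44175.

\bibitem{Sun-26} Y. Sun, {\em A multicomponent Lee-Yang theorem},
arXiv:2612.50609.

\bibitem{Newman-75} C.M. Newman, Commun. Math. Phys. 41, 1 (1975).

\bibitem{HNT-23} A. Havrilla, P. Nayar, and T. Tkocz, {\em Khinchin-type
inequalities via Hadamard's factorisation}, Int. Math. Res. Not. (2023) 2429.

\bibitem{HLP} G.H. Hardy, J.E. Littlewood, and G. P\'olya, {\em Inequalities},
second edition (Cambridge University Press, Cambridge, 1952), Sec. 2.22.

\bibitem{Aizenman-82} M. Aizenman, Commun. Math. Phys. 86, 1 (1982).

\bibitem{Weyl} H. Weyl, {\em The Classical Groups}, second edition
(Princeton University Press, Princeton, 1946), Chap. V.

\bibitem{FSS-76} J. Fr\"ohlich, B. Simon, and T. Spencer,
Commun. Math. Phys. 50, 79 (1976).

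\bibitem{CPV-03} P. Calabrese, A. Pelissetto, and E. Vicari,
Phys. Rev. B 67, 054505 (2003).

\bibitem{SG-73} B. Simon and R.B. Griffiths, Commun. Math. Phys. 33, 145 (1973).

\end{thebibliography}
\end{document}
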